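\documentclass[11pt,a4paper,oneside]{amsart}

\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cyl}{\mathrm{Cyl}}
\newcommand{\RC}{\mathrm{RC}}
\newcommand{\RCb}{\mathrm{RC}^{\flat}}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\DiGraph}{\mathbf{DiGraph}}
\newcommand{\Met}{\mathbf{Met}}
\newcommand{\NMet}{\mathbb{N}\mathbf{Met}}
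\newcommand{\NCat}{\mathbb{N}\mathbf{Cat}}
\newcommand{\RCat}{\mathbb{R}\mathbf{Cat}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\tE}{\widetilde{E}}

\title[Model structures for every page of the MPSS]{Model structures for every page\\ of the magnitude-path spectral sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every integer \(r\geq1\) we construct a left proper combinatorial model structure on directed graphs whose weak equivalences are the maps inducing isomorphisms on page \(r+1\) of the magnitude-path spectral sequence. We also construct a Brown category structure with these weak equivalences, as conjectured by Hepworth and Roff. The same results hold for generalized metric spaces with natural number distances, which strengthens a theorem of Livernet, Roff and Whitehouse. They extend to real distances and to categories enriched in filtered sets. We then prove two obstructions. No model structure on directed graphs or metric spaces with these weak equivalences has every object cofibrant. Undirected graphs and symmetric metric spaces admit neither a model structure nor a Brown category structure.
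\end{abstract}

\subjclass[2020]{18N40, 55U35, 18G40, 05C20}
\keywords{Directed graphs, metric spaces, magnitude-path spectral sequence, model categories}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A homology theory is much easier to use once one knows which ways of gluing objects it respects. Abstract homotopy theory organizes this knowledge, and its most complete form is a Quillen model structure. Directed graphs and metric spaces have an infinite sequence of homology theories, the pages of the \emph{magnitude-path spectral sequence}. This paper provides a model structure for each of them. We first recall the spectral sequence and the earlier work, and then state our results.

\subsubsection*{The magnitude-path spectral sequence}

Metric spaces here may have asymmetric and infinite distances. Those with distances in \(\N\cup\{\infty\}\) form a category \(\NMet\), which contains the category \(\DiGraph\) of directed graphs by way of the shortest path metric. Filtering tuples of points by their length gives a spectral sequence, the MPSS. Its page \(E^1\) is magnitude homology \cite{HW}, and Asao showed that one row of \(E^2\) is path homology \cite{Asao-path}. A map is an \emph{\(r\)-quasi-isomorphism} if it induces an isomorphism on \(E^{r+1}\). We write \(\Ee_r\) for the class of these maps.

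\subsubsection*{Earlier homotopy theories}

Carranza \textit{et al} made \(\DiGraph\) into a Brown category of cofibrant objects for path homology \cite[Theorem 5.1]{CDKOSW}. Hepworth and Roff did the same for \(\Ee_1\) \cite[Theorem 7.2]{HR}, and in their introduction they tentatively conjectured that there is such a structure for every page. Asao had suggested that there should be homotopy theories of this kind on categories enriched in filtered sets \cite{Asao-filtered}, parallel to the model structures on filtered complexes of Cirici \textit{et al} \cite{CELW}.

The closest earlier result is due to Livernet, Roff and Whitehouse. They prove that \(\NMet\) is a Brown category with weak equivalences \(\Ee_r\) for every \(r\geq1\) \cite[Theorem 6.3.1]{LRW}. Their structure restricts to \(\DiGraph\) when \(r=1\). It cannot do so for larger \(r\): their circle has a class in \(E^{r+1}_{r,1-r}\), and this group vanishes for every graph. So the conjecture remained open for \(r\geq2\). To our knowledge no model structure with weak equivalences \(\Ee_r\), \(r\geq 1\), was known on either category. In related work, Eldridge \textit{et al} identify the localization of \(\DiGraph\) at a different class of maps, the cubical weak equivalences \cite{EIXYZ}, and Kuribayashi studies filtered nerves inside the model category of persistence simplicial sets \cite{Kuribayashi}.

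\subsubsection*{Main results}

Let \(\Met\) be the category of metric spaces with real distances. Let \(\NCat\) and \(\RCat\) be the categories of small categories whose morphisms have lengths in \(\N\) and in \([0,\infty)\). The class \(\Ee_r\) extends to real lengths and real \(r\) by means of Ivanov's spectral homology (Definition~\ref{def:weq}). Call \((\M,r)\) a \emph{setting} if it is one of the following.
\begin{enumerate}
\item \(\M=\DiGraph\) or \(\NMet\), and \(r\geq1\) is an integer.
\item \(\M=\Met\), and \(r>0\) is real.
\item \(\M=\NCat\), and \(r\geq0\) is an integer.
\item \(\M=\RCat\), and \(r\geq0\) is real.
\end{enumerate}

\begin{mainthm}
In every setting \((\M,r)\), the category \(\M\) has a left proper combinatorial model structure with weak equivalences \(\Ee_r\). Its cofibrations are generated by the maps \(\emptyset\to A\) and \(A\sqcup A\to\Cyl_r(A)\), where \(A\) is finite in cases \textup{(1)} and \textup{(2)} and countable in cases \textup{(3)} and \textup{(4)}.
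\end{mainthm}

Here \(\Cyl_r\) is an explicit cylinder functor. In every setting we also obtain a Brown category (Corollary~\ref{cor:brown}). For \(\DiGraph\) this proves the conjecture of Hepworth and Roff, with an explicit class of cofibrations. These satisfy a Mayer--Vietoris theorem on page \(r+1\) (Theorem~\ref{thm:MV}). Mayer--Vietoris sequences for pages of the MPSS also appear in \cite[Theorem 5.2.1]{LRW} and in Asao's work on coarse homology \cite{Asao-coarse}.

It is natural to want more: a model structure with the same cofibrations as the Brown category, and a version for undirected graphs. Both are impossible. Any prescribed set of objects can be made cofibrant, but no model structure on \(\DiGraph\), \(\NMet\) or \(\Met\) with weak equivalences \(\Ee_r\) makes all objects cofibrant (Theorem~\ref{thm:not-cofibrant}). On the symmetric objects of these categories there is no model structure and no Brown category structure (Theorem~\ref{thm:symmetric}). Our fibrations are described only by their lifting property, and we do not identify the underlying \(\infty\)-categories.

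\subsubsection*{Methods and their sources}

From \cite{LRW} we take the metric cylinder, the general shape of a cofibration, the excision argument, and the idea of proving exactness with a retraction that commutes with the differential up to a drop of \(r\) in filtration. Two new ingredients make this work for graphs. We move the vertices from filtration \(0\) to filtration \(1-r\), which does not change the weak equivalences. We also replace a gap of width \(r\), which a graph cannot contain, by a \emph{collar} that a path needs \(r\) steps to cross.

The algebra is Deligne's d\'ecalage \cite{Deligne}, used for a similar purpose in \cite{CELW}. The model structures come from Smith's theorem \cite{Beke}, applied to h-cofibrations \cite{BB} in the manner of \cite[\S A.2.6]{HTT}. Barnea and Schlank give a related passage from cofibration categories to model categories \cite{BS}. Theorem~\ref{thm:symmetric} is in the spirit of the nonexistence theorem of Carranza, Kapulkin and Kim for A-homotopy equivalences \cite{CKK}.

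\subsubsection*{The structure of the paper}

Section~\ref{sec:setting} introduces the categories and their cylinders, and Section~\ref{sec:weq} the weak equivalences. Section~\ref{sec:exact} treats exactness, excision and the Mayer--Vietoris theorem. Section~\ref{sec:model} contains the main theorem and its consequences. The two obstructions are proved in Section~\ref{sec:obstructions}.

\section{Graphs, metric spaces and normed categories}
\label{sec:setting}

This section places all five categories inside \(\RCat\) and defines a cylinder in each. Only the cylinder for directed graphs is essentially new.

\subsection{The five categories}

\begin{defn}
A \emph{normed category} is a small category in which each morphism \(m\) has a \emph{length} \(\ell(m)\in[0,\infty)\), such that \(\ell(\id)=0\) and \(\ell(m'\circ m)\leq\ell(m')+\ell(m)\). A \emph{map} of normed categories is a functor that does not increase lengths. These form a category \(\RCat\), and \(\NCat\) is the full subcategory where all lengths are integers. An \emph{embedding} is a map that is injective on objects, fully faithful and length-preserving.
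\end{defn}

The objects of \(\NCat\) are the categories enriched in \(\N\)-filtered sets of \cite{Asao-filtered}. A \emph{metric space} is a set \(X\) with a function \(d\colon X\times X\to[0,\infty]\) that satisfies the triangle inequality and vanishes exactly on the diagonal. We regard it as a normed category with one morphism \(x\to y\), of length \(d(x,y)\), whenever \(d(x,y)<\infty\). This defines full subcategories \(\Met\subset\RCat\) and \(\NMet=\Met\cap\NCat\). A \emph{directed graph} is a set with a reflexive relation, and maps preserve the relation, so they may collapse edges. The shortest path metric makes \(\DiGraph\) a full subcategory of \(\NMet\). The one-point object is written \(\pt\).

\begin{defn}
A full subcategory \(U\) of a normed category is \emph{outward-closed} if every morphism with source in \(U\) has target in \(U\). It is \emph{inward-closed} if every morphism with target in \(U\) has source in \(U\).
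\end{defn}

In a directed graph we regard such a \(U\) as an induced subgraph. Its inclusion is an embedding, since a directed path between two vertices of \(U\) stays in \(U\).

We call a graph or metric space \emph{small} if it is finite. When \(\M\) is \(\NCat\) or \(\RCat\), \emph{small object} means one with countably many morphisms.

\subsection{Homotopies and cylinders}

Fix a setting \((\M,r)\). An \emph{elementary \(r\)-homotopy} \(f\rightsquigarrow_r g\) is a natural transformation from \(f\) to \(g\) whose components have length at most \(r\). For metric spaces and graphs this means that \(d(f(x),g(x))\leq r\) for all \(x\). Two maps are \emph{\(r\)-homotopic} if they are joined by a zig-zag of elementary \(r\)-homotopies, and \emph{\(r\)-homotopy equivalences} are defined accordingly.

\begin{defn}\label{def:cyl}
Let \(K_r\) be the normed category
\[-2\longrightarrow-1\longleftarrow0\longrightarrow1\longleftarrow2\]
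in which each arrow has length \(r\). If \(\M\neq\DiGraph\), let \(\Cyl_r(A)\) be the product category \(A\times K_r\), with \(\ell(m,m')=\ell(m)+\ell(m')\).

If \(\M=\DiGraph\), let \(\Cyl_r(A)\) have vertices \((a,j)\) for \(a\in A\) and integers \(|j|\leq r+1\). Apart from loops, its edges are
\begin{enumerate}
\item \((a,\pm j)\to(a,\pm(j+1))\) for \(0\leq j<r\);
\item \((a,\pm(r+1))\to(a,\pm r)\);
\item \((a,j)\to(a',j)\), where \(a\to a'\) is an edge of \(A\) and \(|j|\in\{0,r,r+1\}\).
\end{enumerate}
In both cases the second coordinate is the \emph{level}, and \(\iota_A\colon A\sqcup A\to\Cyl_r(A)\) is the inclusion of the two outermost levels.
\end{defn}

For \(\NMet\) this is the cylinder of \cite[Definition 5.1.3]{LRW}. For graphs it is essential that the levels \(0<|j|<r\) carry no edges of \(A\); see Figure~\ref{fig:cyl}.

\begin{figure}[ht]
\centering
\begin{tikzcd}[column sep=2.5ex]
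(a,-3)\ar[r]\ar[d] & (a,-2)\ar[d] & (a,-1)\ar[l] & (a,0)\ar[l]\ar[r]\ar[d] & (a,1)\ar[r] & (a,2)\ar[d] & (a,3)\ar[l]\ar[d]\\
(b,-3)\ar[r] & (b,-2) & (b,-1)\ar[l] & (b,0)\ar[l]\ar[r] & (b,1)\ar[r] & (b,2) & (b,3)\ar[l]
\end{tikzcd}
\caption{The directed graph \(\Cyl_2(a\to b)\).}
\label{fig:cyl}
\end{figure}

\begin{lem}\label{lem:cyl}
The functor \(\Cyl_r\) factors the codiagonal as \(A\sqcup A\xrightarrow{\iota_A}\Cyl_r(A)\xrightarrow{\mathrm{pr}}A\), and the projection \(\mathrm{pr}\) is an \(r\)-homotopy equivalence.
\end{lem}

\begin{proof}
Let \(\sigma\) be the inclusion of level \(0\), so that \(\mathrm{pr}\circ\sigma=\id\). Let \(\varphi\) be the endomorphism of \(\Cyl_r(A)\) that moves the two outermost levels one step inward and fixes the others. Then \(\id\rightsquigarrow_r\varphi\) and \(\sigma\circ\mathrm{pr}\rightsquigarrow_r\varphi\).
\end{proof}

\begin{rem}
Homotopy through \(\Cyl_r\) generates exactly the relation of \(r\)-homotopy. For graphs, a map out of \(\Cyl_r(A)\) restricts on the levels \(0,\pm r,\pm(r+1)\) to a zig-zag of elementary \(r\)-homotopies. Conversely, if \(f\rightsquigarrow_r g\), use \(f\) on the levels \(j\leq0\) and \(g\) on the levels \(j\geq r\), and join each \(f(a)\) to \(g(a)\) by a path of \(r\) edges, with loops allowed. The other cases are similar.
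\end{rem}

\section{The weak equivalences}
\label{sec:weq}

We describe \(r\)-quasi-isomorphisms in a way that makes sense for real lengths. We then give a second description that is special to graphs. Throughout, \(\kk\) is a nonzero commutative ring.

\subsection{Filtered complexes and d\'ecalage}

A \emph{filtered complex} is a non-negatively graded chain complex \(C\) of \(\kk\)-modules with an increasing family of subcomplexes \(F_pC\), for \(p\in\R\), which vanish for \(p\ll0\). Put
\[Z^s_pC_n=\{x\in F_pC_n\mid\partial x\in F_{p-s}C_{n-1}\}.\]
We speak of the \emph{integral case} when \(r\) is an integer and \(F_pC=F_{\lfloor p\rfloor}C\) for all \(p\). In that case the spectral sequence of \(C\) has pages
\begin{equation}\label{eq:page}
E^{r+1}_{p,n-p}(C)=Z^{r+1}_pC_n\big/\big(Z^r_{p-1}C_n+\partial Z^r_{p+r}C_{n+1}\big)\qquad(p\in\Z).
\end{equation}

\begin{defn}
Fix \(r\geq0\). For \(n\in\N\) and \(p,w\in\R\), let
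\[P^r_{n,p}(C)=\mathrm{im}\big(H_n(F_pC)\to H_n(F_{p+r}C)\big),\]
and let \(D_wC\) be the subcomplex of \(C\) with \((D_wC)_n=Z^r_{w+rn}C_n\).
\end{defn}

\begin{lem}\label{lem:dec}
Let \(p=w+rn\). Then \(H_n(D_wC)=P^r_{n,p}(C)\). In the integral case, for \(w\in\Z\), we have \(H_n(D_wC/D_{w-1}C)=E^{r+1}_{p,n-p}(C)\). In that case a map of filtered complexes induces an isomorphism on \(E^{r+1}\) if and only if it induces isomorphisms on all \(P^r_{n,p}\).
\end{lem}

\begin{proof}
The \(n\)-cycles of \(D_wC\) are the cycles of \(F_pC_n\), and its \(n\)-boundaries are \(F_pC_n\cap\partial F_{p+r}C_{n+1}\). This gives the first formula. The elements of \((D_wC)_n\) whose boundary lies in \(D_{w-1}C\) form \(Z^{r+1}_pC_n\), so the second formula is \eqref{eq:page}. Hence there are natural exact sequences
\[E^{r+1}_{p+r,n+1-p-r}\to P^r_{n,p-1}\to P^r_{n,p}\to E^{r+1}_{p,n-p}\to P^r_{n-1,p-r-1}\to P^r_{n-1,p-r}.\]
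By the five lemma, isomorphisms on \(P^r\) give isomorphisms on \(E^{r+1}\). The converse follows from the five lemma by induction on \(p\), since \(P^r_{n,p}=0\) for all \(n\) when \(p\ll0\).
\end{proof}

The next condition is the one used in \cite[Proposition 3.1.5 and Theorem 4.1.5]{LRW}. Subcomplexes and quotients carry the induced filtrations.

\begin{defn}
A subcomplex \(C'\subseteq C\) is \emph{\(r\)-split} if there is a filtration-preserving retraction of graded modules \(\pi\colon C\to C'\) with \((\partial\pi-\pi\partial)(F_pC)\subseteq F_{p-r}C'\) for all \(p\).
\end{defn}

\begin{lem}\label{lem:split}
If \(C'\subseteq C\) is \(r\)-split, there are long exact sequences
\[\cdots\to P^r_{n,p}(C')\to P^r_{n,p}(C)\to P^r_{n,p}(C/C')\to P^r_{n-1,p-r}(C')\to\cdots\]
and, in the integral case,
\[\cdots\to E^{r+1}_{p,q}(C')\to E^{r+1}_{p,q}(C)\to E^{r+1}_{p,q}(C/C')\to E^{r+1}_{p-r,q+r-1}(C')\to\cdots.\]
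They are natural for all maps of \(r\)-split pairs, whether or not these respect the retractions.
\end{lem}

\begin{proof}
We show that \(0\to D_wC'\to D_wC\to D_w(C/C')\to0\) is exact. Only surjectivity needs proof. Lift an element of \(Z^r_p(C/C')_n\) to \(x\in F_pC_n\). After subtracting \(\pi x\) we may assume \(\pi x=0\). We have \(\partial x=y+c\) with \(y\in F_{p-r}C\) and \(c\in C'\), so \((1-\pi)\partial x=(1-\pi)y\) lies in \(F_{p-r}C\). So does \(\pi\partial x=-(\partial\pi-\pi\partial)x\). Thus \(x\in Z^r_pC_n\).

By the nine lemma the quotients \(D_w/D_{w-1}\) also form a short exact sequence. Now take homology and apply Lemma~\ref{lem:dec}.
\end{proof}

\subsection{The reachability complex}

For a normed category \(X\), let \(\RC(X)\) be the normalized chain complex of its nerve. The length of a simplex \((m_1,\dots,m_n)\) is \(\sum\ell(m_i)\), and \(F_p\RC(X)\) is spanned by the nondegenerate simplices of length at most \(p\). In a metric space or graph we write a simplex as a tuple \((x_0,\dots,x_n)\). It is zero in \(\RC(X)\) if two consecutive entries agree. For integer lengths, the spectral sequence of \(\RC(X)\) is the MPSS. We abbreviate \(P^r(\RC(X))\) to \(P^r(X)\) and \(E^s(\RC(X))\) to \(E^s(X)\).

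\begin{defn}\label{def:weq}
In any setting, \(\Ee_r\) is the class of maps that induce isomorphisms on \(P^r_{n,p}\) for all \(n\) and \(p\). We call them \emph{weak equivalences}.
\end{defn}

By Lemma~\ref{lem:dec}, in \(\DiGraph\), \(\NMet\) and \(\NCat\) these are exactly the \(r\)-quasi-isomorphisms. For a metric space, \(P^r(X)\) is Ivanov's persistent \(r\)-spectral homology \cite{Ivanov}.

\begin{lem}\label{lem:basic}
In every setting the following hold.
\begin{enumerate}
\item Maps that are \(r\)-homotopic agree on \(P^r\). Hence \(r\)-homotopy equivalences lie in \(\Ee_r\).
\item \(P^r(X\sqcup Y)=P^r(X)\oplus P^r(Y)\).
\item \(\M\) is locally presentable, and \(P^r\) preserves \(\aleph_1\)-filtered colimits.
\item Each term of a chain of embeddings embeds in the colimit, and \(P^r\) preserves this colimit.
\item \(P^r(X)\) is the directed colimit of \(P^r(A)\) over the small subgraphs, subspaces or subcategories \(A\) of \(X\).
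\end{enumerate}
\end{lem}

\begin{proof}
For (1), which goes back to \cite{Asao-filtered}, observe that the prism chain homotopy of an elementary \(r\)-homotopy raises filtration by at most \(r\). Part (2) is clear. Filtered colimits of modules are exact, so in (3)--(5) it is enough to consider \(F_p\RC\) in place of \(P^r\).

For (3), encode a normed category by its set \(\Ob\) of objects and its sets \(M_t\) of morphisms of length at most \(t\). The structure consists of source, target, identities, maps \(M_s\to M_t\) for \(s\leq t\), and compositions \(M_s\times_{\Ob}M_t\to M_{s+t}\). Besides equations, the axioms say that \(M_s\to M_t\) is injective and, for real lengths, that \(M_t=\bigcap_nM_{t+1/n}\). Metric spaces are those for which \(M_t\to\Ob\times\Ob\) is injective and \(\Ob\to M_0\) is bijective. All these conditions involve only countable limits, as does the definition of a reflexive relation. So \(\M\) is locally presentable, with \(\aleph_1\)-filtered colimits computed on the underlying sets \cite[Chapter 1]{AR}. For graphs, the set \(M_t\) of pairs joined by a path of at most \(t\) edges also commutes with these colimits. The \(n\)-simplices of length at most \(p\) form the union of the sets \(M_{t_1}\times_{\Ob}\dots\times_{\Ob}M_{t_n}\) with \(\sum t_i\leq p\), so they do too.

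In (4) the colimit is the union, with the given lengths. In (5), a simplex of length at most \(p\) already has length at most \(p\) in some small \(A\).
\end{proof}

\subsection{A second filtration for directed graphs}

\begin{defn}
If \(\M=\DiGraph\), let \(\RCb(G)\) be the complex \(\RC(G)\) with the vertices placed in filtration \(1-r\), and with the filtration unchanged in positive degrees. In the other settings let \(\RCb=\RC\). For a directed graph \(G\), put
\[
\tE^{r+1}_{p,q}(G)=\begin{cases}
E^{r+1}_{p,q}(G)&\text{if }p+q\geq1,\\
E^{r+1}_{0,0}(G)&\text{if }(p,q)=(1-r,r-1),\\
0&\text{otherwise.}
\end{cases}
\]
\end{defn}

So \(\tE^{r+1}\) is \(E^{r+1}\) with its one group of total degree \(0\) moved.

\begin{lem}\label{lem:flat-filtration}
For directed graphs \(G\) there is a natural isomorphism
\[E^{r+1}(\RCb(G))\cong\tE^{r+1}(G).\]
Consequently, in every setting, a map lies in \(\Ee_r\) if and only if it induces an isomorphism on \(P^r(\RCb(-))\).
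\end{lem}

\begin{proof}
In total degree at least \(2\), formula \eqref{eq:page} does not involve the filtration of the vertices.

Consider total degree \(1\). Both groups vanish for \(p\leq0\). For \(p=1\), both consist of the cycles in \(F_1\RC_1\) modulo those that bound in \(F_{r+1}\RC\). For \(p\geq2\), both are subquotients of
\[E^1_{p,1-p}=F_p\RC_1/(F_{p-1}\RC_1+\partial F_p\RC_2).\]
This is zero: if \(d(x,y)=p\) and \(z\) is an interior vertex of a shortest path, then \((x,y)=(x,z)+(z,y)-\partial(x,z,y)\).

In total degree \(0\), the only group for \(\RCb(G)\) is \(\RC_0/\partial F_1\RC_1\), at \(p=1-r\). The only group for \(\RC(G)\) is \(\RC_0/\partial F_r\RC_1\), at \(p=0\). Both are free on the connected components of \(G\). The last statement now follows from Lemma~\ref{lem:dec}.
\end{proof}

\section{Exactness, excision and a Mayer--Vietoris theorem}
\label{sec:exact}

In this section we find maps along which pushouts behave well for \(\Ee_r\). The key step is an exactness theorem for subgraphs that have a collar.

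\subsection{The exactness theorem}

We start with the argument of \cite[Theorem 4.1.5]{LRW}, which applies to normed categories.

\begin{lem}\label{lem:gap}
Let \(U\) be outward-closed in a normed category \(X\), and suppose every morphism from an object outside \(U\) to an object of \(U\) has length at least \(r\). Then \(\RC(U)\subseteq\RC(X)\) is \(r\)-split.
\end{lem}

\begin{proof}
A simplex lies in \(U\) exactly when its first object does. Let \(\pi\) fix these simplices and send the others to zero. Then \(\partial\pi-\pi\partial\) vanishes on a simplex \(x_0\to\dots\to x_n\) unless \(x_0\notin U\) and \(x_1\in U\). In that case its value is \(-(x_1\to\dots\to x_n)\), which is shorter by at least \(r\).
\end{proof}

In a graph with \(r\geq2\), the hypothesis forces \(U\) to be a union of components. The next definition is our substitute.

\begin{defn}\label{def:collar}
Let \(U\) be an outward-closed subgraph of a directed graph \(X\). An \emph{\(r\)-collar} of \(U\) is an outward-closed subgraph \(V\supseteq U\) with a function \(\rho\colon V\to U\) on vertices, such that
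\begin{enumerate}
\item \(\rho(u)=u\) for \(u\in U\);
\item \(\rho(v)=\rho(v')\) for every edge \(v\to v'\) with \(v\in V\setminus U\);
\item \(d(x,u)\geq r\) for all \(x\in X\setminus V\) and \(u\in U\).
\end{enumerate}
\end{defn}

Conditions (1) and (2) make \(\rho\) a map of graphs. When \(r=1\) one can always take \(V=U\).

\begin{thm}[Exactness Theorem]\label{thm:exact}
If \(U\subseteq X\) has an \(r\)-collar, then \(\RCb(U)\subseteq\RCb(X)\) is \(r\)-split.
\end{thm}

\begin{proof}
If a tuple \(x=(x_0,\dots,x_n)\) has \(x_0\in V\), then all its entries lie in \(V\). So we may define
\[
\pi(x)=\begin{cases}(\rho x_0,\dots,\rho x_n)&\text{if }x_0\in V,\\0&\text{otherwise.}\end{cases}
\]
This is a filtration-preserving retraction onto \(\RCb(U)\). Put \(\delta=\partial\pi-\pi\partial\). If \(x_0\in V\) then \(\delta x=0\), because \(\rho\) induces a chain map. If \(x_0\notin V\), and either \(n=0\) or \(x_1\notin V\), then \(\pi\) kills \(x\) and all its faces, so again \(\delta x=0\). There remains the case \(x_0\notin V\), \(x_1\in V\), where
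\[\delta x=-(\rho x_1,\dots,\rho x_n).\]
Let \(p\geq1\) be the length of \(x\). If \(n=1\), then \(\delta x\) has degree zero, so it lies in filtration \(1-r\leq p-r\).

Suppose \(n\geq2\). Concatenate shortest paths between consecutive entries of \(x\) to get a path \(x_0=y_0\to\dots\to y_p=x_n\). Let \(e\) be the number of its edges with source in \(U\). By (3), \(y_i\notin U\) for \(i<r\), so \(e\leq\max(p-r,0)\). From \(x_1\) onward the path lies in \(V\), and by (2) the map \(\rho\) collapses each of its edges whose source is outside \(U\). Hence \((\rho x_1,\dots,\rho x_n)\) has length at most \(e\). If \(e=0\), then \(\rho x_1=\rho x_2\) and \(\delta x=0\). Otherwise \(e\leq p-r\). In both cases \(\delta x\in F_{p-r}\).
\end{proof}

\subsection{Cofibrations and excision}

Given maps \(i\colon A\to X\) and \(A\to B\) in \(\M\), write \(X_B\) for the pushout \(X\cup_AB\). In particular \(X_A=X\).

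\begin{defn}\label{def:excisive}
The map \(i\) is \emph{\(r\)-excisive} if, for each \(A\to B\), the map \(B\to X_B\) can be factored into embeddings \(B\to U_B\to X_B\) so that
\begin{enumerate}
\item[(E1)] \(B\to U_B\) is an \(r\)-homotopy equivalence;
\item[(E2)] \(\RCb(U_B)\subseteq\RCb(X_B)\) is \(r\)-split;
\item[(E3)] each map \(B\to B'\) under \(A\) carries \(U_B\) into \(U_{B'}\) and induces an isomorphism of filtered complexes
\[\RCb(X_B)/\RCb(U_B)\to\RCb(X_{B'})/\RCb(U_{B'}).\]
\end{enumerate}
\end{defn}

For graphs we can give a combinatorial sufficient condition, modelled on \cite[Definition 5.1.1]{LRW}.

\begin{defn}\label{def:collared}
A \emph{collared \(r\)-cofibration} is, up to isomorphism, the inclusion of an inward-closed subgraph \(A\subseteq X\) for which there is an outward-closed subgraph \(U\supseteq A\) such that
\begin{enumerate}
\item \(U\) has an \(r\)-collar in \(X\);
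\item \(\id_U\) is joined to a map with image in \(A\) by a zig-zag of elementary \(r\)-homotopies, through maps \(U\to U\) that fix \(A\) pointwise.
\end{enumerate}
\end{defn}

For \(r=1\) this includes the cofibrations of directed graphs of \cite[Definition 8.1.1]{LRW}.

\begin{prop}\label{prop:collared}
Collared \(r\)-cofibrations are \(r\)-excisive, and are stable under pushout in \(\DiGraph\).
\end{prop}

\begin{proof}
Let \(A\subseteq U\subseteq V\subseteq X\) and \(\rho\) be as in Definitions~\ref{def:collar} and \ref{def:collared}, and take any map \(A\to B\). The pushout \(X_B\) has vertex set \(B\sqcup(X\setminus A)\). Its edges are those of \(B\) and the images of those of \(X\) under the canonical map \(g\colon X\to X_B\). Let \(U_B\) and \(V_B\) be the induced subgraphs on \(B\sqcup(U\setminus A)\) and \(B\sqcup(V\setminus A)\). Let \(\rho_B\) be the identity on \(U_B\) and \(g\rho\) on \(V\setminus U\).

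Since \(A\) is inward-closed, \(X\setminus A\) is outward-closed in both \(X\) and \(X_B\), with the same edges in each. All other edges of \(X_B\) start in \(B\) and end in \(U_B\). So \(B\) is inward-closed, while \(U_B\) and \(V_B\) are outward-closed. The edges and paths that occur in conditions (2) and (3) of Definition~\ref{def:collar} lie in \(X\setminus A\). Therefore \((V_B,\rho_B)\) is an \(r\)-collar of \(U_B\), and Theorem~\ref{thm:exact} gives (E2).

We have \(U_B=U\cup_AB\). A map \(h\colon U\to U\) fixing \(A\) induces \(h_B\colon U_B\to U_B\), equal to the identity on \(B\) and to \(gh\) on \(U\setminus A\). If \(h\rightsquigarrow_rh'\) then \(h_B\rightsquigarrow_rh'_B\), as \(g\) does not increase distances. So the zig-zag for \(U\) gives one for \(U_B\). This proves (E1), and shows that \(B\to X_B\) is a collared \(r\)-cofibration.

Finally, \(\RCb(X_B)/\RCb(U_B)\) has as basis the tuples whose first entry lies in \(X\setminus U\). These lie entirely in \(X\setminus A\). So the basis, its filtration and the differential do not depend on \(B\), which is (E3).
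\end{proof}

\begin{prop}\label{prop:cyl-excisive}
In every setting, \(\iota_A\colon A\sqcup A\to\Cyl_r(A)\) is \(r\)-excisive for every \(A\). In \(\DiGraph\) it is a collared \(r\)-cofibration.
\end{prop}

\begin{proof}
In \(\DiGraph\), the levels \(\pm(r+1)\) form an inward-closed subgraph. Let \(U\) consist of the levels \(|j|\geq r\), and \(V\) of all nonzero levels. Put \(\rho(a,\pm j)=(a,\pm r)\) for \(0<j<r\). This is an \(r\)-collar, since those levels carry no edges of \(A\). The retraction of \(U\) that moves level \(\pm r\) to level \(\pm(r+1)\) has an elementary \(1\)-homotopy to \(\id_U\). Now apply Proposition~\ref{prop:collared}.

In the other settings, take \(f_-,f_+\colon A\to B\), and let \(J\subset K_r\) be the full subcategory on \(\{-1,0,1\}\). Define a normed category \(Y\) containing \(B\) and \(A\times J\) as disjoint full subcategories. Its only other morphisms go from objects \(b\) of \(B\) to objects \((a,\pm1)\). There is one such morphism \(\theta^\pm_a\circ m\), of length \(\ell(m)+r\), for each \(m\colon b\to f_\pm(a)\) in \(B\). Composition is determined by the rule
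\[(u,\id)\circ\theta^\pm_a=\theta^\pm_{a'}\circ f_\pm(u)\qquad\text{for }u\colon a\to a'\text{ in }A.\]
Lengths are subadditive because \(f_\pm\) do not increase them. A map \(Y\to Z\) amounts to maps \(\beta\colon B\to Z\) and \(\psi\colon A\times J\to Z\) with elementary \(r\)-homotopies \(\beta f_\pm\rightsquigarrow_r\psi(-,\pm1)\). The same data describe \(\beta\) together with a map \(\Cyl_r(A)\to Z\) extending \(\beta f_\pm\). So \(Y\) is the pushout in \(\RCat\). It lies in \(\M\) (for metric spaces this uses \(r>0\)), so it is also the pushout in \(\M\).

Let \(U_B\subseteq Y\) be the full subcategory on the objects outside level \(0\). It retracts onto \(B\) by \((a,\pm1)\mapsto f_\pm(a)\). The \(\theta^\pm_a\), with the identities of \(B\), form an elementary \(r\)-homotopy from this retraction to the identity. This gives (E1), and Lemma~\ref{lem:gap} gives (E2). A simplex that starts in level \(0\) lies in \(A\times J\), which gives (E3).
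\end{proof}

\subsection{The Mayer--Vietoris theorem}

\begin{thm}[A Mayer--Vietoris Sequence for Directed Graphs]\label{thm:MV}
Let \(r\geq1\). Let \(A\to X\) be a collared \(r\)-cofibration and \(A\to B\) any map of directed graphs. There is a long exact sequence
\[\cdots\to\tE^{r+1}_{p,q}(A)\to\tE^{r+1}_{p,q}(X)\oplus\tE^{r+1}_{p,q}(B)\to\tE^{r+1}_{p,q}(X_B)\to\tE^{r+1}_{p-r,q+r-1}(A)\to\cdots.\]
\end{thm}

\begin{proof}
By Proposition~\ref{prop:collared} and Lemmas~\ref{lem:split} and \ref{lem:flat-filtration}, the pairs \((X,U_A)\) and \((X_B,U_B)\) have long exact sequences in \(\tE^{r+1}\). The map between these sequences is an isomorphism on the relative terms, by (E3). The Barratt--Whitehead lemma then gives the stated sequence with \(U_A\) and \(U_B\) in place of \(A\) and \(B\). By (E1) we may replace them by \(A\) and \(B\).
\end{proof}

\section{Model categories and Brown categories}
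\label{sec:model}

Fix a setting \((\M,r)\). We first isolate a class of maps with good stability properties. The main theorem then follows from a short lifting argument.

\subsection{Stability of flat maps}

\begin{defn}
A map \(A\to X\) is \emph{\(r\)-flat} if all its pushouts \(B\to X_B\) are embeddings and, for every weak equivalence \(B\to B'\) under \(A\), the map \(X_B\to X_{B'}\) is a weak equivalence.
\end{defn}

The second condition says that the map is an h-cofibration in the sense of \cite{BB}.

\begin{prop}\label{prop:flat}
Every \(r\)-excisive map is \(r\)-flat. So is every map \(\emptyset\to X\).
\end{prop}

\begin{proof}
Let \(A\to X\) be \(r\)-excisive and let \(B\to B'\) be a weak equivalence under \(A\). By (E1), \(U_B\to U_{B'}\) is a weak equivalence. By (E2) and Lemma~\ref{lem:split}, the pairs \((X_B,U_B)\) and \((X_{B'},U_{B'})\) have long exact sequences in \(P^r(\RCb(-))\). Their relative terms agree by (E3). The five lemma and Lemma~\ref{lem:flat-filtration} show that \(X_B\to X_{B'}\) is a weak equivalence. The second statement follows from Lemma~\ref{lem:basic}(2).
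\end{proof}

\begin{lem}\label{lem:stable}
The \(r\)-flat maps include the isomorphisms and are stable under composition, pushout, retracts and transfinite composition. The \(r\)-flat weak equivalences are stable under transfinite composition.
\end{lem}

\begin{proof}
Stability under composition and pushout follows from the pasting law for pushouts. If \(i\) is a retract of \(j\), then the pushout of \(i\) along a map to \(B\) is a retract of a pushout of \(j\), naturally in \(B\). Embeddings and weak equivalences are both closed under retracts, so \(i\) is \(r\)-flat if \(j\) is.

Let \(A=X^0\to X^1\to\cdots\) be a continuous chain whose successor maps are \(r\)-flat, and let \(B\to B'\) be a weak equivalence under \(A\). By induction and Lemma~\ref{lem:basic}(4), the objects \(X^\alpha_B\) form a continuous chain of embeddings, as do the \(X^\alpha_{B'}\). Each map \(X^\alpha_B\to X^\alpha_{B'}\) is a weak equivalence, again by induction. At successors this is flatness, and at limits it is Lemma~\ref{lem:basic}(4). The last statement also follows from Lemma~\ref{lem:basic}(4).
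\end{proof}

Let \(I_r\) be the set of maps \(\emptyset\to A\) and \(\iota_A\colon A\sqcup A\to\Cyl_r(A)\), with one \(A\) from each isomorphism class of small objects. These maps are \(r\)-flat by Propositions~\ref{prop:cyl-excisive} and \ref{prop:flat}. For a set \(I\) of maps, \(\inj(I)\) denotes the maps with the right lifting property against \(I\), and \(\cof(I)\) the retracts of transfinite composites of pushouts of maps in \(I\).

\begin{lem}\label{lem:lifting}
Every map in \(\inj(I_r)\) is a weak equivalence.
\end{lem}

\begin{proof}
Let \(q\colon X\to Y\) be in \(\inj(I_r)\). By Lemma~\ref{lem:basic}(5), a class in \(P^r(Y)\) comes from a map \(B\to Y\) with \(B\) small. This map lifts to \(X\), so \(P^r(q)\) is surjective.

Now let \(q_*\xi=0\). By Lemma~\ref{lem:basic}(5) there is a commutative square
\[
\begin{tikzcd}
A\ar[r,"u"]\ar[d,"w"'] & X\ar[d,"q"]\\
B\ar[r,"v"'] & Y
\end{tikzcd}
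\]
with \(A\) and \(B\) small, and a class \(\xi'\in P^r(A)\) with \(u_*\xi'=\xi\) and \(w_*\xi'=0\). Lift \(v\) to \(s\colon B\to X\). Then \(qsw=qu\). So \((u,sw)\colon A\sqcup A\to X\) and \(qu\circ\mathrm{pr}\colon\Cyl_r(A)\to Y\) form a lifting problem for \(\iota_A\) against \(q\), which has a solution. The two ends of the cylinder are sections of the weak equivalence \(\mathrm{pr}\), so they agree on \(P^r\). Hence \(\xi=u_*\xi'=s_*w_*\xi'=0\).
\end{proof}

\begin{lem}\label{lem:acyclic}
A pushout of an \(r\)-flat weak equivalence is a weak equivalence.
\end{lem}

\begin{proof}
Let \(i\colon A\to X\) be an \(r\)-flat weak equivalence, and take any map \(A\to B\). The small object argument factors this map as \(j\colon A\to B'\) in \(\cof(I_r)\) followed by \(q\colon B'\to B\) in \(\inj(I_r)\). By Lemmas~\ref{lem:stable} and \ref{lem:lifting}, \(j\) is \(r\)-flat and \(q\) is a weak equivalence. The map \(B'\to X_{B'}\) is a weak equivalence because \(j\) is \(r\)-flat and \(i\in\Ee_r\). The map \(X_{B'}\to X_B\) is one because \(i\) is \(r\)-flat and \(q\in\Ee_r\). By two-out-of-three, so is \(B\to X_B\).
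\end{proof}

\subsection{The main theorem}

We use Smith's theorem in the following form, which combines Theorem~1.7 and Propositions 1.15 and 1.18 of \cite{Beke}.

\begin{thm}[Smith]\label{thm:smith}
Let \(H\colon\M\to\mathbf{D}\) be an accessible functor between locally presentable categories, and let \(W\) be the class of maps that \(H\) sends to isomorphisms. Let \(I\) be a set of maps in \(\M\). Suppose that \(\inj(I)\subseteq W\), and that \(\cof(I)\cap W\) is stable under pushout and transfinite composition. Then \(\M\) has a combinatorial model structure with weak equivalences \(W\) and cofibrations \(\cof(I)\).
\end{thm}

\begin{thm}\label{thm:main}
In every setting \((\M,r)\), the category \(\M\) has a left proper combinatorial model structure with weak equivalences \(\Ee_r\) and generating cofibrations \(I_r\). The same holds with \(I_r\) replaced by any set \(I\supseteq I_r\) of \(r\)-flat maps.
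\end{thm}

\begin{proof}
Apply Theorem~\ref{thm:smith} to the functor \(P^r\), with values in \((\N\times\R)\)-graded \(\kk\)-modules. It is accessible by Lemma~\ref{lem:basic}(3). We have \(\inj(I)\subseteq\inj(I_r)\subseteq\Ee_r\) by Lemma~\ref{lem:lifting}. By Lemma~\ref{lem:stable} all maps in \(\cof(I)\) are \(r\)-flat. So \(\cof(I)\cap\Ee_r\) is stable under transfinite composition by the same lemma, and under pushout by Lemma~\ref{lem:acyclic}. The resulting model structure is left proper because its cofibrations are \(r\)-flat.
\end{proof}

Recall that a \emph{Brown category} \cite{Brown} has finite coproducts and classes of weak equivalences and cofibrations, both containing the isomorphisms. The weak equivalences satisfy two-out-of-three. The cofibrations are closed under composition and include all maps from the initial object. Pushouts of cofibrations exist and are cofibrations, and pushouts of acyclic cofibrations are acyclic. Finally, each codiagonal factors as a cofibration followed by a weak equivalence.

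\begin{cor}\label{cor:brown}
In every setting, \(\M\) is a Brown category with functorial cylinder, with weak equivalences \(\Ee_r\) and the \(r\)-flat maps as cofibrations. In \(\DiGraph\), for every \(r\geq1\), one may instead take as cofibrations the finite composites of collared \(r\)-cofibrations.
\end{cor}

\begin{proof}
The first statement collects Lemmas~\ref{lem:cyl}, \ref{lem:stable} and \ref{lem:acyclic} and Propositions~\ref{prop:cyl-excisive} and \ref{prop:flat}. For the second, the smaller class consists of \(r\)-flat maps and is stable under pushout, by Proposition~\ref{prop:collared}. It contains each \(\iota_A\), the isomorphisms (take \(U=V=X\)) and the maps \(\emptyset\to X\) (take \(U=V=\emptyset\)).
\end{proof}

\begin{rem}
Brown categories are left proper, by the dual of \cite[\S4, Lemma 2]{Brown}. So if a Brown structure has weak equivalences \(\Ee_r\) and its cofibrations are embeddings, then they are \(r\)-flat. In particular the \(r\)-cofibrations of \cite{LRW} are \(r\)-flat. Given any cardinal \(\kappa\), Theorem~\ref{thm:main} therefore provides a model structure on \(\NMet\) in which all their \(r\)-cofibrations between spaces of size less than \(\kappa\) are cofibrations.
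\end{rem}

\begin{rem}
For \(\DiGraph\) and \(r=1\) we have \(D_{-1}\RC(G)=0\), so \(H_n(D_0\RC(G))=E^2_{n,0}(G)\) is path homology. Lemmas~\ref{lem:split} and \ref{lem:basic} hold for each \(H_*(D_w)\) separately. So the proof of Theorem~\ref{thm:main}, with \(H_*(D_0)\) in place of \(P^1\), gives a left proper combinatorial model structure for the weak equivalences of \cite{CDKOSW}.
\end{rem}

\begin{rem}
Nothing is lost by omitting \(r=0\) for \(\DiGraph\) and \(\NMet\). Let \(f\colon X\to Y\) induce an isomorphism on \(E^1\). Then \(f\) is bijective, because \(E^1_{0,0}\) is free on the points. The group \(E^1_{p,1-p}\) is free on the pairs at distance \(p\) with no point strictly between them \cite[Corollary 4.5]{LS}. So each such pair in \(Y\) comes from a pair in \(X\) at the same distance. Every finite distance in \(Y\) is a sum along a chain of such pairs, so \(f\) is an isomorphism. Thus \(\Ee_0\) is the class of weak equivalences of the trivial model structure. We do not treat \(r=0\) for \(\Met\).
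\end{rem}

\subsection{Suspensions and spheres}

For a nonempty finite directed graph \(G\), let \(\Sigma_rG\) be the pushout of \(\iota_G\) along \(G\sqcup G\to\pt\sqcup\pt\). This double mapping cylinder is the homotopy pushout of \(\pt\leftarrow G\to\pt\) in the model structure of Theorem~\ref{thm:main}. Let \(S^0=\pt\sqcup\pt\).

\begin{prop}\label{prop:spheres}
For \(n,r\geq1\), the page \(E^{r+1}(\Sigma_r^nS^0)\) is \(\kk\) in the bidegrees \((0,0)\) and \((1+(n-1)r,\,(n-1)(1-r))\), and is zero elsewhere.
\end{prop}

\begin{proof}
Apply Theorem~\ref{thm:MV} to \(\iota_G\), and identify \(\tE^{r+1}(\Cyl_r(G))\) with \(\tE^{r+1}(G)\). With \(t\colon G\to\pt\) the terminal map, the first map in the sequence is \((x,y)\mapsto(x+y,-t_*x,-t_*y)\). Its kernel is isomorphic to \(\ker t_*\), and its cokernel is \(\kk\) in total degree \(0\). So in positive total degree, \(\tE^{r+1}(\Sigma_rG)\) is \(\ker t_*\) shifted by \((r,1-r)\). The graph \(\Sigma_rG\) is connected. For \(G=S^0\), \(\ker t_*\) is \(\kk\) in bidegree \((1-r,r-1)\). The result follows by induction.
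\end{proof}

The spheres of \(\NMet\) have their top class in bidegree \((nr,n(1-r))\) \cite[Theorem 7.3.3]{LRW}. So for \(r\geq2\) the inclusion \(\DiGraph\to\NMet\) does not preserve homotopy pushouts, although it preserves and reflects weak equivalences. Also, for \(r<s\) the graphs \(\Sigma_r^2S^0\) and \(\Sigma_s^2S^0\) have different pages \(E^{s+1}\). Thus the classes \(\Ee_r\) are nested, but the model structures are not left Bousfield localizations of one another.

\section{Two obstructions}
\label{sec:obstructions}

We finish by showing that two natural strengthenings of Theorem~\ref{thm:main} are false. In this section \((\M,r)\) is a setting with \(\M\) one of \(\DiGraph\), \(\NMet\) and \(\Met\). We put \(\varepsilon=\min(1,r)\), and regard graphs as objects of \(\M\) by giving each edge length \(\varepsilon\).

\subsection{Not every object can be cofibrant}

\begin{thm}\label{thm:not-cofibrant}
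Every model structure on \(\M\) with weak equivalences \(\Ee_r\) has an object that is not cofibrant. In particular, no such model structure has among its cofibrations all the cofibrations of a Brown structure on \(\M\).
\end{thm}

\begin{proof}
Suppose each vertex of a directed graph \(G\) is a source or a sink, ignoring loops. Then \(\RC(G)\) is the cellular chain complex of the underlying one-dimensional complex \(|G|\), with the edges in filtration \(\varepsilon\). So \(P^r_{0,p}(G)=H_0(|G|)\) for \(p\geq0\), \(P^r_{1,p}(G)=H_1(|G|)\) for \(p\geq\varepsilon\), and all other groups vanish.

Let \(S\) be the square \(a\to b\leftarrow c\to d\leftarrow a\), and let \(j\colon S\to R\) be a fibrant replacement. Choose a set \(\Lambda\) of cardinality greater than that of \(R\). Let \(G\) have a source \(\lambda\) and a sink \(\lambda'\) for each \(\lambda\in\Lambda\), one further sink \(*\), and an edge from every source to every sink. We show that \(G\) is not cofibrant.

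Form \(G'\) from \(G\) by replacing each edge \(\lambda\to\lambda'\) with a zig-zag
\[\lambda\to u_\lambda\leftarrow v_\lambda\to\lambda'.\]
The map \(q\colon G'\to G\) sending \(u_\lambda\) and \(v_\lambda\) to \(\lambda'\) collapses disjoint trees. By the first paragraph it is a weak equivalence. Define \(w\colon G'\to S\) by sending each \(\lambda\) to \(a\), each \(\lambda'\) and \(*\) to \(b\), each \(v_\lambda\) to \(c\), and each \(u_\lambda\) to \(d\).

If \(G\) were cofibrant, the morphism \(jwq^{-1}\) of the homotopy category would be represented by a map \(\varphi\colon G\to R\). Then \(\varphi_*q_*=j_*w_*\) on \(P^r_{1,\varepsilon}\). By the choice of \(\Lambda\) there are \(\lambda\neq\mu\) with \(\varphi(\lambda)=\varphi(\mu)\). Consider the cycle
\[z=(\lambda,u_\lambda)-(v_\lambda,u_\lambda)+(v_\lambda,\lambda')-(\mu,\lambda')+(\mu,*)-(\lambda,*)\]
in \(G'\). Its image under \(q\) is \((\lambda,\lambda')-(\mu,\lambda')+(\mu,*)-(\lambda,*)\), which \(\varphi\) sends to zero. But \(w_*z=(a,d)-(c,d)+(c,b)-(a,b)\) generates \(P^r_{1,\varepsilon}(S)\cong\kk\), and \(j_*\) is injective. This is a contradiction.
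\end{proof}

\subsection{The case of undirected graphs}

Let \(\M^{\mathrm{sym}}\) be the full subcategory of \(\M\) on the objects with symmetric metric. For \(\M=\DiGraph\) this is the category of undirected graphs.

\begin{thm}\label{thm:symmetric}
The category \(\M^{\mathrm{sym}}\) has neither a model structure nor a Brown category structure whose weak equivalences are its maps in \(\Ee_r\).
\end{thm}

\begin{proof}
Either structure provides a class of cofibrations, closed under composition, with two properties. Pushouts of cofibrations exist and are cofibrations, and are acyclic if the original map is. Every map factors as a cofibration followed by a weak equivalence; for Brown categories this is the Factorization Lemma of \cite{Brown}. Suppose we have such a class.

An \emph{\(r\)-walk} is a sequence \(\gamma=(x_0,\dots,x_m)\) with \(d(x_{i-1},x_i)\leq r\) for all \(i\). It determines a chain \([\gamma]=\sum_i(x_{i-1},x_i)\) in \(F_r\RC_1\). If \(\gamma\) is closed, this chain has a class in \(P^r_{1,p}\) for every \(p\geq r\). Call \(X\) \emph{contractible} if \(X\to\pt\) is in \(\Ee_r\). Then \(H_0(F_r\RC(X))=P^r_{0,0}(X)\cong\kk\), so by symmetry any two points of \(X\) are joined by an \(r\)-walk.

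\emph{Step 1: short loops die.} If \(\gamma\) is a closed \(r\)-walk with \(m\geq 1\) steps, then \([\gamma]=\partial\sum_i(x_0,x_{i-1},x_i)\). By symmetry or the triangle inequality each tuple here has length at most \(mr\). So \([\gamma]\) is zero in \(P^r_{1,mr}\).

\emph{Step 2: long loops survive.} Let \(L_n\) be the undirected path on \(\{0,\dots,n\}\), and let \(O_n\) be the undirected cycle on \(\Z/n\). The maps \(x\mapsto\min(x,j)\) show that \(L_n\) is contractible. Suppose \(p\geq r\) and \(n\varepsilon>2(p+r)\). We claim that the image in \(O_n\) of any \(r\)-walk from \(0\) to \(n\) in \(L_n\) is nonzero in \(P^r_{1,p}(O_n)\).

For \(x,y\in O_n\) with \(d(x,y)\leq p+r\), let \(\delta(x,y)\) be the unique integer congruent to \(y-x\) with absolute value less than \(n/2\). Then \(\delta(x,y)+\delta(y,z)=\delta(x,z)\) on triples of length at most \(p+r\). Let \(\bar x\in\{0,\dots,n-1\}\) represent \(x\). The integers
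\[c(x,y)=\big(\bar x+\delta(x,y)-\bar y\big)/n\]
define a \(\kk\)-valued \(1\)-cocycle on \(F_{p+r}\RC(O_n)\). Along the given walk the values of \(\delta\) sum to \(n\), so \(c\) takes the value \(1\) on it. This proves the claim.

\emph{Step 3: comparison.} Let \(T=\{0,1\}\) be two points at infinite distance. For a cofibration \(T\to X\), write \(X/T\) for its pushout along \(T\to\pt\). Factor \(T\to\pt\) through a cofibration \(T\to X\) with \(X\) contractible. Choose an \(r\)-walk \(\alpha\) in \(X\) from the image of \(0\) to the image of \(1\), with \(m\geq1\) steps. Put \(p=mr\), and choose \(n\) with \(n\varepsilon>2(p+r)\).

Factor the inclusion of the endpoints \(T\to L_n\) as a cofibration \(T\to Y\) followed by a weak equivalence \(Y\to L_n\). Then \(Y\) is contractible, so it contains an \(r\)-walk \(\beta\) from the image of \(0\) to the image of \(1\). Finally, choose a cofibration \(X\cup_TY\to Z\) with \(Z\) contractible.

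The maps \(X\to Z\) and \(Y\to Z\) are cofibrations between contractible objects, so they are acyclic. Their pushouts
\[X/T\longrightarrow Z/T\longleftarrow Y/T\]
are therefore weak equivalences. The walks \(\alpha\) and \(\beta\) become closed in these quotients. They have the same class in \(P^r_{1,p}(Z/T)\), because \([\alpha]-[\beta]\) is a cycle in \(F_r\RC(Z)\) and \(P^r_{1,p}(Z)=0\). By Step 1, \([\alpha]\) is zero in \(P^r_{1,p}(X/T)\). Hence \([\beta]\) is zero in \(P^r_{1,p}(Y/T)\). But \(Y\to L_n\to O_n\) factors through \(Y/T\), and by Step 2 it sends \([\beta]\) to a nonzero class. This is a contradiction.
\end{proof}

\end{document}
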